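\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm, enumerate}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\Mat}{\operatorname{M}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\length}{\operatorname{length}}
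\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{ex}[theo]{Example}

\title{The Gerstenhaber problem for reductive groups\\ over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a connected reductive group over a field whose characteristic does not divide the order of the fundamental group of the derived group of $G$. We prove that a linear space of nilpotent elements of $\Lie(G)$ is at most as large as the nilradical of a minimal parabolic subalgebra. Apart from a list of cases in characteristics $2$ and $3$, these nilradicals are the only spaces that reach the bound. The group need not be split, and the field can have any cardinality. The proof takes place in the Tits building. Transposed to the Bruhat--Tits building, it identifies the largest lattices of topologically nilpotent elements over a local field.
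\end{abstract}

\section{Introduction}

\subsection{The problem}

In what follows, $\F$ is a field of characteristic $p \geq 0$, $G$ is a connected reductive group over $\F$, and $\g$ is its Lie algebra, seen as a vector space over $\F$. Parabolic subgroups are always defined over $\F$. Given one of them $Q$, we write $\fq$ for its Lie algebra and $\fu_Q$ for the Lie algebra of its unipotent radical. The minimal parabolic subgroups are conjugate under $G(\F)$, so that
$$d(G):=\dim \fu_P \qquad (P \text{ a minimal parabolic subgroup})$$
depends only on $G$. When $G$ is quasi-split, $d(G)$ is the number of its positive absolute roots.

We call an element of $\g$ \textbf{nilpotent} when it lies in $\fu_P$ for some minimal parabolic subgroup $P$. Over a perfect field this is the usual notion: by \cite{Kempf}, it means that $0$ is in the closure of the geometric orbit. Over any field, it is the nilpotency of matrices for $\GL_n$, and also for the orthogonal and symplectic groups if $p \neq 2$. A subspace of $\g$ is \textbf{nilpotent} when it consists of nilpotent elements. It is not assumed to be closed under the bracket.

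In the terminology of de Seguins Pazzis \cite{dSP3}, the \textbf{dimension question} asks how large a nilpotent subspace can be, and the \textbf{optimal spaces question} asks for the subspaces that reach the maximum. For $\GL_n$, both are answered by a classical theorem.

\begin{theo}[Gerstenhaber \cite{Gerstenhaber}, Serezhkin \cite{Serezhkin}]
A nilpotent subspace of $\Mat_n(\F)$ has dimension at most $\binom{n}{2}$. Equality holds only for the conjugates of the space of strictly upper-triangular matrices.
\end{theo}

This theorem has been generalized in two directions. In the first one, the group is general and the field is algebraically closed. Meshulam and Radwan \cite{MR} obtained the bound $d(G)$ for complex semisimple Lie algebras. Draisma, Kraft and Kuttler \cite{DKK} proved that the optimal spaces are the nilradicals of the Borel subalgebras, with some restrictions in small characteristics. Their proof relies on Borel's fixed point theorem.

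In the second direction, the field is general and the group is classical. Matrices over division rings are treated in \cite{dSPskew}. The articles \cite{dSP1,dSP2,dSP3} are devoted to the \emph{structured} Gerstenhaber problem, which concerns the symmetric and the alternating endomorphisms attached to a bilinear form. For the orthogonal and symplectic Lie algebras with $p \neq 2$, the dimension question is solved in \cite{dSP1}, and the optimal spaces question is solved in \cite{dSP2} provided that $\F$ is large enough. The dimension question for bilinear forms in characteristic $2$ is solved in \cite{dSP3}.

Two difficulties separate these directions. If $G$ is not quasi-split, a subspace that is optimal over $\F$ is no longer optimal over the algebraic closure. If $\F$ is small, a nilpotent subspace need not even remain nilpotent after an extension of scalars. The purpose of this article is to overcome both difficulties by a single method.

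\subsection{The main results}

Denote by $\widetilde{G}$ the simply connected cover of the derived group of $G$. It is a direct product of $\F$-simple groups, which we call the \textbf{factors} of $G$. The type of a factor is that of its absolute simple components. A factor of type ${}^3D_4$ or ${}^6D_4$ is called trialitarian.

\begin{theo}[Main theorem]\label{maintheo}
Assume that $p$ does not divide the order of the fundamental group of the derived group of $G$.
\begin{enumerate}[(a)]
\item The greatest dimension of a nilpotent subspace of $\g$ is $d(G)$.
\item Assume in addition that one of the following conditions holds:
\begin{enumerate}[(i)]
\item $p \neq 2$ and $p \neq 3$;
\item $p=3$, no factor has type $G_2$, and every factor is quasi-split or has a reduced relative root system;
\item $p=2$, and every factor is quasi-split, of type $A$, $D$ or $E$, and not trialitarian.
\end{enumerate}
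Then the nilpotent subspaces of dimension $d(G)$ are exactly the spaces $\fu_P$, where $P$ is a minimal parabolic subgroup.
\end{enumerate}
\end{theo}

\begin{ex}
Let $p \neq 2$. For the special orthogonal group of a non-degenerate form of dimension $n$ and Witt index $\nu$, we have $d(G)=\nu(n-\nu-1)$. For the symplectic group in dimension $2\nu$, we have $d(G)=\nu^2$. Point (b) applies to both, so the cardinality assumptions of \cite{dSP2} are unnecessary. It also applies to every real reductive Lie algebra, and to the unitary groups over all finite fields.
\end{ex}

\begin{ex}
By Weil restriction to the prime field, the theorem also covers additive subgroups over finite fields. For instance, in the Lie algebra of type $E_8$ over $\F_q$, an additive group of nilpotent elements has order at most $q^{120}$, and only the nilradicals of the Borel subalgebras have that order. This holds for every prime power $q$.
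\end{ex}

Some restrictions are necessary. In Section \ref{examplesSection} we show that (a) fails for $\PGL_2$ in characteristic $2$, and that (b) fails for $\PGL_3$ in characteristic $3$ and for $G_2$ in characteristic $2$. We do not settle the optimal spaces question in the other cases left out by (ii) and (iii).

The method also gives a non-Archimedean form of Gerstenhaber's theorem. Let $K$ be a complete discretely valued field, with valuation ring $\calO$, maximal ideal $\fm$ and residue field $k$. Let $G$ be a split group over $K$. To every alcove $c$ of its Bruhat--Tits building corresponds a lattice $\g_c^+ \subset \g$, the Lie algebra of the pro-unipotent radical of the Iwahori subgroup. An element of $\g$ is \textbf{topologically nilpotent} when it lies in some $\g_c^+$. We compare the volumes of two $\calO$-lattices by means of
$$[\calL:\calM]:=\length\bigl(\calL/(\calL \cap \calM)\bigr)-\length\bigl(\calM/(\calL \cap \calM)\bigr).$$
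All the lattices $\g_c^+$ have the same volume, since they are conjugate under $G(K)$.

\begin{theo}\label{latticetheo}
Let $G$ be one of the following groups over $K$:
\begin{itemize}
\item $\GL_n$ with $n \geq 3$;
\item a split simple simply connected group of rank at least $2$, such that the characteristic of $k$ divides neither the determinant of the Cartan matrix nor the ratio of the squared root lengths, and is not $2$ in type $G_2$.
\end{itemize}
Let $\calL$ be a lattice of $\g$ that consists of topologically nilpotent elements. Then $[\calL:\g_c^+] \leq 0$ for every alcove $c$, and equality holds only if $\calL=\g_{c_0}^+$ for some alcove $c_0$.
\end{theo}

\begin{ex}
Let $\ell$ be a prime and $n \geq 3$. Give $\Mat_n(\Z_\ell)$ measure $1$. Consider a lattice of $\Mat_n(\Q_\ell)$ in which every characteristic polynomial lies in $t^n+\ell\,\Z_\ell[t]$. Its measure is at most $\ell^{-n(n+1)/2}$. In case of equality, it is conjugate to the lattice of integral matrices that are strictly upper-triangular modulo $\ell$. Note that the lattice is not assumed to lie in an order.
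\end{ex}

Here is the idea of the proofs. An optimal space induces an optimal space in every Levi quotient. Once rank one is understood, it therefore selects one chamber in each panel of the building, and we must show that all these choices point towards a single chamber. To do so, we use the annihilator of the space to label the chambers with elements of the Weyl group. The existence of such labels turns out to be a very rigid condition. The article is organized as follows:
\begin{itemize}
\item Section \ref{reviewSection} recalls what we need on reductive groups, and Section \ref{examplesSection} contains the counterexamples.
\item Section \ref{buildingSection} is purely combinatorial and establishes the rigidity statement.
\item Section \ref{dimensionSection} proves point (a). The argument there adapts the orthogonality technique of \cite{MOR,MR}.
\item Point (b) is proved in Section \ref{rankoneSection} for rank one, and in Section \ref{generalSection} in general.
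\item Theorem \ref{latticetheo} is proved in Section \ref{latticeSection}.
\end{itemize}

\section{A quick review of reductive groups}\label{reviewSection}

\subsection{Parabolic subgroups}

Our references are \cite[\S\S 20--21]{Borel} and \cite{AB}. The minimal parabolic subgroups are the chambers of a thick spherical building, whose Weyl group is the relative Weyl group $W$ of $G$. The group $G(\F)$ is transitive on the pairs of chambers with a given Weyl distance.

The residues of the building correspond to the parabolic subgroups $Q$. The chambers of such a residue are the minimal parabolic subgroups $P \subset Q$, and they form the building of the reductive quotient $L_Q$ of $Q$. We have $\Lie(L_Q)=\fq/\fu_Q$ and $d(G)=\dim \fu_Q+d(L_Q)$. The panels are the residues for which $L_Q$ has semisimple $\F$-rank $1$.

If $G$ has semisimple $\F$-rank $1$, any two distinct chambers $P$ and $P'$ are opposite, and in particular $\fp \cap \fu_{P'}=\{0\}$. Moreover, the $\F$-points of the unipotent radical of $P$ act simply transitively on the chambers other than $P$.

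\begin{lemma}\label{projectionlemma}
Let $x$ be a nilpotent element of $\g$ that lies in $\fq$. Then its image in $\Lie(L_Q)$ is nilpotent. In particular, $x \in \fu_Q$ if $Q$ is minimal.
\end{lemma}

\begin{proof}
Take a chamber $P$ with $x \in \fu_P$. The groups $P$ and $Q$ contain a common maximal split torus $S$, and $\fu_P$ is the sum of the weight spaces of $S$ over a positive system of relative roots. Hence the image of $\fu_P \cap \fq$ in $\Lie(L_Q)$ is the sum of the root spaces over a positive system of $L_Q$.
\end{proof}

\subsection{Invariant forms}\label{formsSection}

A $G$-invariant symmetric bilinear form $B$ on $\g$ is called \textbf{admissible} when, over a separable closure $\F_s$, it pairs every root space non-trivially with the opposite one. For such a form and any parabolic subgroup $Q$, a comparison of weights shows that $B(\fq,\fu_Q)=0$ and that $B$ induces a perfect pairing between $\fu_Q$ and $\g/\fq$. Consequently, $B$ induces an admissible form on $\Lie(L_Q)$.

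Consider the Lie algebra $\g_\Z$ of a split simple simply connected group over $\Z$. It carries an integral quadratic form $\kappa$, proportional to the Killing form, such that $\kappa(\alpha^\vee)=1$ for every long root $\alpha$ \cite[Section 5]{GN}. Its polar form satisfies
$$B(e_\beta,e_{-\beta})=\kappa(\beta^\vee)$$
for the vectors of a Chevalley basis. This number is $1$ when $\beta$ is long, and it is the ratio $r \in \{2,3\}$ of the squared root lengths when $\beta$ is short. In types $A$, $D$ and $E$, all the roots count as long and we set $r:=1$.

Since $\kappa$ is invariant under all automorphisms, Galois descent yields an invariant quadratic form $\kappa$ on the Lie algebra of every $\F$-simple simply connected group. Its polar form is admissible unless $p=r$. The form $\kappa$ vanishes on every $\fu_P$, because $\fu_P$ has only positive weights. Hence every nilpotent subspace $\calV$ is \textbf{isotropic}, by which we mean that $B(\calV,\calV)=0$.

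\section{Examples in small characteristic}\label{examplesSection}

In this section, $\F$ is perfect. The first two examples belong to the theory of matrix spaces with a sole eigenvalue \cite{dSPsole}.

\begin{ex}
Let $p=2$. The square of $aE_{12}+bE_{21}$ is $ab\,I_2$, so this matrix is the sum of a scalar matrix and a nilpotent one. Such matrices give a $2$-dimensional nilpotent subspace of $\Lie(\PGL_2)$, whereas $d(\PGL_2)=1$.
\end{ex}

\begin{ex}
Let $p=3$. The cube of $aE_{12}+bE_{23}+cE_{31}$ is $abc\,I_3$. Such matrices give a nilpotent subspace of $\Lie(\PGL_3)$ of dimension $3=d(\PGL_3)$. They have no common eigenvector, so this subspace is not of the form $\fu_P$.
\end{ex}

\begin{ex}
Let $p=2$ and let $G$ be split of type $G_2$, with a split maximal torus $T$. Write the short roots as $\pm\epsilon_i$, where $\epsilon_1+\epsilon_2+\epsilon_3=0$. Let $\calV$ be spanned by the six root vectors for $\epsilon_1,\epsilon_2,\epsilon_3$ and $\epsilon_i-\epsilon_j$ with $i<j$. Give them the degrees $4-i$ (for $\epsilon_i$) and $j-i$ (for $\epsilon_i-\epsilon_j$).

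For $i \neq j$ we have $[e_{\epsilon_i},e_{\epsilon_j}]=\pm 2\,e_{\epsilon_i+\epsilon_j}=0$, so $\calV$ is a positively graded Lie algebra. Root vectors satisfy $e^{[2]}=0$, and $(x+y)^{[2]}=x^{[2]}+y^{[2]}+[x,y]$. Hence the map $x \mapsto x^{[2]}$ raises the lowest degree on $\calV$, and $\calV$ is nilpotent of dimension $6=d(G)$.

If $\calV$ were equal to some $\fu_P$, then $T$ would lie in its stabilizer $P$, and the six roots would form a positive system. This is impossible since $\epsilon_1+\epsilon_2+\epsilon_3=0$.
\end{ex}

\section{Preliminary results on oriented buildings}\label{buildingSection}

An \textbf{orientation} of a building is the choice of one chamber in each panel, called the \textbf{top} of that panel. A \textbf{sink} is a chamber that is the top of all its panels.

Let $R$ be a residue of rank $2$ and type $\{s,t\}$, with Weyl group $W_{s,t}$. We say that $R$ is \textbf{foldable} when there is a map $w$ from its chambers to $W_{s,t}$ with the following property: in every panel of $R$, of type $\sigma \in \{s,t\}$ and with top $c$, we have $w(c')=w(c)\,\sigma$ for all the other chambers $c'$.

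\subsection{Rank two}

The following lemma is related in spirit to the colourings of projective planes studied by Hales and Straus \cite{HS}.

\begin{lemma}\label{polygonlemma}
Consider a thick spherical building of rank $2$, with a foldable orientation and a sink $b$. Then the top of every panel is its chamber that is nearest to $b$.
\end{lemma}

\begin{proof}
Let $2m$ be the order of the Weyl group. We see the building as a graph $\Gamma$ whose vertices are the panels and whose edges are the chambers. This graph is bipartite, it has diameter $m$ and girth $2m$, and all its vertices have valency at least $3$. The Coxeter complex is a cycle, whose vertex set we identify with $\Z/2m\Z$.

The map $w$ defines a morphism $f$ from $\Gamma$ to this cycle. Say that an edge at a vertex $v$ \emph{rises} or \emph{falls} according to whether its other end lies over $f(v)+1$ or $f(v)-1$. At each vertex, the top edge goes in one direction, and all the other edges, of which there are at least two, go in the other direction. In particular, $f$ is surjective.

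\vskip 2mm
\noindent\textbf{Step 1: the direction of the top edge at $v$ depends only on $f(v)$.}

Choose a vertex $v'$ over $f(v)+m$. Since $f$ does not increase distances, $v$ and $v'$ are at distance $m$. Every edge at $v$ thus starts a unique path of length $m$ from $v$ to $v'$, and this gives a bijection between the edges at $v$ and the edges at $v'$. Each of these paths is mapped onto a half of the cycle. So the rising edges at $v$ correspond to the falling edges at $v'$. Therefore the top edge at $v$ rises if and only if there is exactly one falling edge at $v'$. The same $v'$ can be used for all the vertices over $f(v)$, which completes this step.

\vskip 2mm
\noindent\textbf{Step 2: conclusion.}

Suppose that the result fails, and consider a vertex nearest to $b$ at which it does. We obtain a geodesic path $v_0,v_1,\dots,v_k$, with $b=v_0v_1$ and $2 \leq k \leq m$, in which $v_{i-1}v_i$ is the top edge at $v_i$ for $1 \leq i<k$ but not for $i=k$. We number the cycle so that $f(v_0)=0$ and $f(v_1)=1$. Then $f(v_i)=i$ for all $i \leq k$.

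We extend this path, without backtracking, to a path $v_0,\dots,v_{m+1}$ such that
$$f(v_{m+1})=m-1.$$
At $v_k$, the edge $v_kv_{k-1}$ falls and is not the top one. So there is another falling edge, which leads to a vertex $v_{k+1}$ over $k-1$. If $k=m$ we are done. Otherwise, we note that the top edge at $v_{k-1}$ falls, and hence so does the top edge at $v_{k+1}$, by Step 1. There are thus at least two rising edges at $v_{k+1}$, and we can choose $v_{k+2} \neq v_k$ over $k$. From then on we follow rising edges, so that $f(v_j)=j-2$ for $k+2 \leq j \leq m+1$.

As the girth is $2m$, the vertex $v_{m+1}$ is at distance $m$ from $v_1$. It is therefore at distance $m-1$ from $v_0$. Take a neighbour $v$ of $v_0$ at distance $m-2$ from $v_{m+1}$. Then $v \neq v_1$. Since $b$ is the top edge at $v_0$, this forces $f(v)=-1$. Yet $-1$ and $m-1$ are at distance $m$ in the cycle, a contradiction.
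\end{proof}

\subsection{Arbitrary rank}

\begin{prop}\label{buildingprop}
Consider an oriented thick building in which all the residues of rank $2$ are spherical and foldable. If $b$ is a sink, then the top of every panel is its chamber that is nearest to $b$.
\end{prop}

\begin{proof}
We use the gate property \cite[Section 5.3]{AB}: each residue $R$ has a unique chamber $c_R$ nearest to $b$, and $\operatorname{dist}(b,c)=\operatorname{dist}(b,c_R)+\operatorname{dist}(c_R,c)$ for all $c \in R$.

Let $\pi$ be a panel of type $s$, and set $c:=c_\pi$. We argue by induction on $\operatorname{dist}(b,c)$, the case $c=b$ being our assumption. If $c \neq b$, then $c$ is $t$-adjacent to a chamber that is nearer to $b$, for some $t \neq s$. Let $R$ be the residue of type $\{s,t\}$ that contains $c$. Then $c_R$ is nearer to $b$ than $c$ is, and it is the nearest chamber in each of its two panels in $R$. By induction, $c_R$ is a sink of $R$. Lemma \ref{polygonlemma} now shows that the top of $\pi$ is its chamber nearest to $c_R$. By the gate property, that chamber is $c$.
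\end{proof}

\section{An upper bound for the dimension}\label{dimensionSection}

\subsection{Passing to Levi quotients}

Given a subspace $\calV$ of $\g$ and a parabolic subgroup $Q$, we denote by $\calV_Q$ the image of $\calV \cap \fq$ in $\Lie(L_Q)$.

\begin{lemma}\label{dualitylemma}
Let $B$ be an admissible form on $\g$, and let $\calV$ be an isotropic nilpotent subspace. Then every $\calV_Q$ is isotropic and nilpotent, and $\dim \calV \leq d(G)$. If $\dim \calV=d(G)$, then for every parabolic subgroup $Q$ we have
$$\dim \calV_Q=d(L_Q) \quad \text{and} \quad \calV \cap \fu_Q=\calV^\bot \cap \fu_Q.$$
\end{lemma}

\begin{proof}
The space $\calV_Q$ is clearly isotropic, and it is nilpotent by Lemma \ref{projectionlemma}. In the perfect pairing between $\g/\fq$ and $\fu_Q$, the annihilator of $(\calV+\fq)/\fq$ is $\calV^\bot \cap \fu_Q$, which includes $\calV \cap \fu_Q$. Hence
\begin{align*}
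\dim \calV & =\dim (\calV \cap \fu_Q)+\dim \calV_Q+\dim (\calV+\fq)/\fq \\
& =\dim \fu_Q+\dim \calV_Q-\dim \frac{\calV^\bot \cap \fu_Q}{\calV \cap \fu_Q}\cdot
\end{align*}
If $Q$ is minimal then $\calV_Q=\{0\}$, which gives $\dim \calV \leq d(G)$. For a general $Q$, the same bound applied to $L_Q$ gives $\dim \calV_Q \leq d(L_Q)$. The last statement follows, since $d(G)=\dim \fu_Q+d(L_Q)$.
\end{proof}

\subsection{Proof of point (a)}\label{proofaSection}

The spaces $\fu_P$ lie in the Lie algebra of the derived group of $G$. By our assumption on $p$, the cover $\widetilde{G}$ has that same Lie algebra, with the same spaces $\fu_P$. So we may assume that $G=\widetilde{G}$. A nilpotent subspace is included in the direct sum of its projections on the factors, these projections are nilpotent, and $d$ is additive. Hence it suffices to prove (a), and later (b), when $G$ is $\F$-simple and simply connected.

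The spaces $\fu_P$ are nilpotent, so only the upper bound needs a proof. If $p \neq r$, it follows from Lemma \ref{dualitylemma} and Section \ref{formsSection}.

Assume now that $p=r$. Over $\F_s$, the short root spaces and the differentials of the corresponding coroots span a $G$-submodule $\fn$ of $\g$, which is defined over $\F$ \cite[Section 7.1]{CGP}. In the split simple case, let $\Lambda \subset \g_\Z$ be the preimage of $\fn$. The formulas of Section \ref{formsSection} show that $\kappa(\Lambda) \subset p\Z$ and $B(\Lambda,\g_\Z) \subset p\Z$. Hence $\kappa$ induces an invariant quadratic form on $\g/\fn$, and $\kappa/p$ induces one on $\fn$. Both forms descend to $\F$ in the general case. Their polar forms pair the opposite long root spaces of $\g/\fn$, and the opposite short root spaces of $\fn$.

Let $E$ be one of the modules $\fn$ and $\g/\fn$, and let $\calV'$ be the corresponding space $\calV \cap \fn$ or $(\calV+\fn)/\fn$. For a chamber $P$, denote by $E_P^+ \subset E_P$ the subspaces of $E$ induced by $\fu_P \subset \fp$. Every element of $\calV'$ lies in some $E_{P'}^+$. Therefore $\calV'$ is isotropic, and $\calV' \cap E_P \subset E_P^+$ by the proof of Lemma \ref{projectionlemma}. Since $E_P^+$ and $E/E_P$ are perfectly paired, the count in Lemma \ref{dualitylemma} gives $\dim \calV' \leq \dim E_P^+$. Adding the two inequalities, we obtain $\dim \calV \leq \dim \fu_P$. This proves point (a).

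\section{Optimal spaces: the special case of rank one}\label{rankoneSection}

\begin{prop}\label{rankoneprop}
Let $G$ have semisimple $\F$-rank $1$ and an admissible form. Assume that one of the following conditions holds:
\begin{enumerate}[(1)]
\item $G$ is quasi-split and its derived group is simply connected;
\item $p \neq 2$ and the relative root system is reduced;
\item $\F$ is infinite, $p \neq 2$ and $p \neq 3$.
\end{enumerate}
Then every isotropic nilpotent subspace $\calV$ of dimension $d(G)$ equals $\fu_P$ for some chamber $P$.
\end{prop}

Two distinct chambers $P$ and $P^-$ define a grading $\g=\g_{-2} \oplus \cdots \oplus \g_2$ by the multiples of the indivisible relative root, with $\fu_P=\g_1 \oplus \g_2$ and $\fu_{P^-}=\g_{-1} \oplus \g_{-2}$. The root system is reduced when $\g_2=\{0\}$. We set $\fz_P:=\g_1$ in that case, and $\fz_P:=\g_2$ otherwise. This space is stable under $P$ and does not depend on $P^-$.

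By Lemma \ref{projectionlemma} and a comparison of dimensions, it is enough to find a chamber $P$ such that $\calV \subset \fp$.

\subsection{Quasi-split groups}

Assume (1). The derived group is the Weil restriction of $\SL_2$ or of a quasi-split $\SU_3$ from a finite separable extension $\F'$ of $\F$. We view $\calV$ as an $\F$-linear space of nilpotent matrices. Polarizing the second coefficient of the characteristic polynomial gives $\tr(xy)=0$ for all $x,y$ in $\calV$.

For $\SL_2$, we may assume that $\calV$ contains a non-zero multiple of $E_{12}$. Then $y_{21}=0$ for all $y \in \calV$, and we are done.

For $\SU_3$, we apply Lemma \ref{dualitylemma} to the derived group and the admissible form $\operatorname{Tr}_{\F'/\F}\tr(xy)$. As $\tr(xy)$ vanishes on $\calV \times \calV$, the $\F'$-span of $\calV \cap \fu_P$ lies in $\calV^\bot \cap \fu_P=\calV \cap \fu_P$, for every chamber $P$. Thus $\calV$ is an $\F'$-linear subspace. We may therefore assume that $\F'=\F$, so that $\dim \calV=3$.

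Given a chamber $P$, we can choose a basis in which $P$ is upper-triangular and the Lie algebra consists of the trace zero matrices with $y_{ij}=-\overline{y_{4-j,4-i}}$. Then $\fz_P$ consists of multiples of $E_{13}$. If $x \in \fu_P$ is not in $\fz_P$, then $x^2$ is a non-zero multiple of $E_{13}$.

The adjugate of a nilpotent $3$ by $3$ matrix is its square. Hence, for all $x,y$ in $\calV$ and $t \in \F$,
\begin{equation}\label{detidentity}
0=\det(x+ty)=t\,\tr(x^2y)+t^2\,\tr(xy^2).
\end{equation}
We deduce that some non-zero $x \in \calV$ satisfies $\tr(x^2y)=0$ for all $y \in \calV$. If $|\F|>2$, any $x$ will do. If $|\F|=2$, then \eqref{detidentity} shows that $\tr(x^2y)$ is symmetric in $x$ and $y$, and hence bilinear. It takes its values in $\F$ and it is alternating, so it has a non-zero radical on the $3$-dimensional space $\calV$.

Take such an $x$, and the chamber $P$ for which $x \in \fu_P$. One of $x$ and $x^2$ is a non-zero multiple of $E_{13}$, whence $y_{31}=0$ for all $y \in \calV$. It follows that $\fz_P \subset \calV^\bot \cap \fu_P \subset \calV$. Applying \eqref{detidentity} to a non-zero element of $\fz_P$, we get $y_{32}\,y_{21}=0$ for all $y \in \calV$. Since $y_{32}=-\overline{y_{21}}$, we conclude that $\calV \subset \fp$.

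\subsection{The other groups}

Assume (2) or (3), and fix two distinct chambers $P$ and $P^-$. The unipotent radical $U$ of $P$ is a central extension of the vector group $\g_1$ by the vector group $\g_2$. As $2$ is invertible, each $\nu \in \g_1$ has a unique lift in $U$ that is inverted by the automorphism acting as $(-1)^i$ on $\g_i$. We denote that lift by $\exp \nu$, and we use the same notation for the inclusion of $\g_2$ in $U$. Every element of $U(\F)$ can be written uniquely as $\exp \nu_1 \exp \nu_2$ with $\nu_i \in \g_i$.

For $\nu \in \g_i$, the map $c \mapsto \exp(c\nu)$ is a one-parameter subgroup that is compatible with the grading. So $\Ad(\exp c\nu)=\sum_k c^kD_k$, where $D_k$ has degree $ik$ and $k!\,D_k=(\ad \nu)^k$. For reasons of degree, $D_k$ vanishes for $k>2$ in case (2), and for $k>4$ in case (3). In both cases, $\Ad(\exp \nu)$ is thus given by the usual exponential series. The same holds for $P^-$.

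\begin{claim}\label{claim1}
Let $i,j \geq 1$, and let $\nu \in \g_i$ and $y \in \g_{-j}$ be non-zero. Then $[\nu,y] \neq 0$.
\end{claim}

\begin{proof}
Otherwise $\exp \nu$ fixes $y$. Then $y$ belongs to the nilradicals of two distinct chambers, namely $P^-$ and its conjugate under $\exp \nu$. This is impossible.
\end{proof}

\begin{claim}\label{claim2}
Let $P_1$ be a chamber distinct from $P$ and $P^-$. Then every non-zero $x \in \fz_{P_1}$ has a non-zero component $x_0$ in $\g_0$.
\end{claim}

\begin{proof}
We can write $x=\Ad(\exp \nu_1 \exp \nu_2)\,e$, where $e \in \fz_{P^-}$ is non-zero and $(\nu_1,\nu_2) \neq (0,0)$. In the reduced case $x_0=[\nu_1,e]$, and Claim \ref{claim1} applies.

Otherwise $e \in \g_{-2}$ and $x_0=[\nu_2,e]+\frac{1}{2}[\nu_1,[\nu_1,e]]$. Suppose that $x_0=0$. As $\g_{-3}=\{0\}$, we have
$$\bigl[e,[\nu_1,[\nu_1,e]]\bigr]=\bigl[[e,\nu_1],[\nu_1,e]\bigr]+\bigl[\nu_1,[e,[\nu_1,e]]\bigr]=0.$$
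Hence $[e,[e,\nu_2]]=0$, so that $\Ad(\exp e)\,\nu_2=\nu_2+[e,\nu_2]$ lies in $\fp$. This element also lies in the nilradical of a chamber distinct from $P$, and therefore $\nu_2=0$. Then $\nu_1 \neq 0$ and $[\nu_1,[\nu_1,e]]=0$. Two applications of Claim \ref{claim1} show that this is impossible.
\end{proof}

\begin{claim}\label{claim3}
If $\calV$ contains a non-zero element $x$ of $\fz_{P_1}$ for some chamber $P_1$, then $\calV \subset \fu_{P_1}$.
\end{claim}

\begin{proof}
Suppose that some $y \in \calV$ is not in $\fu_{P_1}$. Take chambers $P_2$ and $P_3$ such that $y \in \fu_{P_2}$ and $x+y \in \fu_{P_3}$. The three chambers are pairwise distinct, and $x \in \fu_{P_2} \oplus \fu_{P_3}$. This contradicts Claim \ref{claim2}, applied to the grading defined by $P_2$ and $P_3$.
\end{proof}

In the reduced case $\fz_P=\fu_P$ for every chamber $P$, so Claim \ref{claim3} completes the proof. In the remaining case $\F$ is infinite, and we must find a chamber $P$ such that $\calV \cap \fz_P \neq \{0\}$.

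Let $Z$ be the $\F$-scheme of all pairs $(P,x)$ in which $P$ is a point of the variety of parabolic subgroups of minimal type, and $x$ is a non-zero point of the affine space $\calV$ that lies in $\fu_P$. The projection of $Z(\F)$ is the set of all non-zero vectors of $\calV$, which is Zariski-dense. So some point $(P,x) \in Z(\F)$ lies on a component of dimension at least $\dim \calV$. If $x \in \fz_P$ we are done.

Otherwise, choose $P^- \neq P$. The component $x_1$ of $x$ in $\g_1$ is non-zero, and the tangent space to $Z$ at $(P,x)$ is
$$\bigl\{(\xi,v) \in (\g_{-2} \oplus \g_{-1}) \times \calV : \; v-[\xi,x] \in \fu_P\bigr\}.$$
If $\xi \neq 0$, then Claim \ref{claim1}, applied to $x_1$ and the lowest component of $\xi$, shows that $[\xi,x] \notin \fu_P$. So the tangent space projects injectively to $\calV$. Its dimension is at least $\dim \calV$, so the projection is onto. It follows that $\calV \subset \g_{-1} \oplus \fp$, and hence that $\g_2$ is orthogonal to $\calV$. By Lemma \ref{dualitylemma}, $\fz_P=\g_2$ is included in $\calV$. This completes the proof of Proposition \ref{rankoneprop}.

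\section{Optimal spaces: the general case}\label{generalSection}

\subsection{Labelling the chambers}

In this paragraph, $G$ is any connected reductive group with an admissible form $B$, and $\calV$ is an isotropic nilpotent subspace of dimension $d(G)$. We make the following assumption:
\begin{center}
$(*)$ \quad For every panel $Q$, there is a chamber $P \subset Q$ such that $\calV_Q=\fu_P/\fu_Q$.
\end{center}
This chamber is unique, and we declare it to be the top of $Q$. Thus $\calV$ defines an orientation of the building.

Fix a chamber $P_\circ$ and a maximal split torus $S \subset P_\circ$, with centralizer $M$. Let $X$ be the lattice of characters of $P_\circ$ over $\F_s$, which is also that of $M$. Restriction to $S$ maps $X$ onto a subgroup of finite index in the character group of $S$, so $W$ acts faithfully on $X$.

Conjugation under $G(\F)$ transports every $\chi \in X$ to a well-defined character $\chi_P$ of any chamber $P$. Its differential $d\chi_P$ vanishes on $\fu_P$. Since $X$ is the character group of a torus that is a smooth quotient of $P$, we have $d\chi_P=0$ if and only if $\chi \in pX$.

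\begin{lemma}\label{labellemma}
There are an abelian group $E$ and homomorphisms $\varphi_P : X \to E$, one for each chamber $P$, such that:
\begin{enumerate}[(a)]
\item the kernel of $\varphi_P$ is $pX$;
\item if $P$ is the top of a panel of type $s$, and $P'$ is another chamber of that panel, then $\varphi_{P'}=\varphi_P \circ s$.
\end{enumerate}
Consequently, if $W_{s,t}$ acts faithfully on $X/pX$, then the residues of type $\{s,t\}$ are foldable.
\end{lemma}

\begin{proof}
We extend the scalars to $\F_s$ in all the vector spaces below. Let $A \subset \g^\star$ be the annihilator of $\calV$, and set $\iota(x):=B(x,-)$. Since $\calV$ is isotropic, we can set
$$E:=A/\iota(\calV).$$

Let $P$ be a chamber and let $\chi \in X$. By Lemma \ref{projectionlemma}, $d\chi_P$ vanishes on $\calV \cap \fp$. So it extends to a linear form $\xi \in A$. The annihilator of $\fp$ is $\iota(\fu_P)$, and hence two such extensions differ by an element of $\iota(\calV^\bot \cap \fu_P)$. By Lemma \ref{dualitylemma}, this space lies in $\iota(\calV)$. The class of $\xi$ in $E$ is therefore well defined. We denote it by $\varphi_P(\chi)$, and it is additive in $\chi$.

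If $d\chi_P=0$ then $\varphi_P(\chi)=0$. Conversely, assume that $\xi=\iota(v)$ for some $v \in \calV$. As $\xi$ vanishes on $\fu_P$, we find that $v \in \fp$. Then $v \in \fu_P$, and so $\xi$ vanishes on $\fp$. This proves (a).

Now let $Q$ be a panel of type $s$ with top $P$, and let $P' \neq P$ be another chamber of $Q$. Up to conjugation, $P=P_\circ$ and $P'$ is the conjugate of $P_\circ$ under a representative of $s$. Then
$$\fp+\fp'=\fq \quad \text{and} \quad \fp \cap \fp'=\Lie(M) \oplus \fu_Q.$$
The characters $\chi_P$ and $(s\chi)_{P'}$ agree on $M$, and their differentials vanish on $\fu_Q$. So some linear form $\eta$ on $\fq$ restricts to $d\chi_P$ on $\fp$ and to $d(s\chi)_{P'}$ on $\fp'$. Because $P$ is the top of $Q$, we have $\calV \cap \fq \subset \fu_P$, and hence $\eta$ vanishes on $\calV \cap \fq$. Thus $\eta$ extends to an element of $A$, which represents both $\varphi_P(\chi)$ and $\varphi_{P'}(s\chi)$. This proves (b).

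Finally, fix a chamber $P_1$ in a residue of type $\{s,t\}$. By (b), every chamber $P$ of that residue satisfies $\varphi_P=\varphi_{P_1} \circ w(P)$ for some $w(P) \in W_{s,t}$. If $W_{s,t}$ acts faithfully on $X/pX$, then $w(P)$ is unique by (a). Point (b) then says that the map $w$ makes the residue foldable.
\end{proof}

\begin{lemma}\label{faithfullemma}
If $p \neq 2$, then $W$ acts faithfully on $X/pX$. If $p=2$ and $G$ is $\F$-simple, simply connected, quasi-split and of type $A$, $D$ or $E$, then an element of $W$ that acts trivially on $X/2X$ acts on $X$ as $1$ or $-1$.
\end{lemma}

\begin{proof}
The first statement is obvious for $p=0$. For odd $p$, it is Minkowski's lemma: the kernel of $\GL_n(\Z) \to \GL_n(\Z/p\Z)$ is torsion-free.

In the second situation, $X$ is the dual of the absolute coroot lattice. If $w$ is trivial modulo $2$, then $\frac{1}{2}(w\beta^\vee-\beta^\vee)$ lies in that lattice for every root $\beta$. On the lattice, $\kappa$ is positive definite with integer values, and it takes the value $1$ at each coroot. Hence $w\beta=\pm\beta$. It follows that $w$ acts as $1$ or $-1$ on each irreducible component. The sign is the same for all of them, since $w$ commutes with the Galois group, which permutes them transitively.
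\end{proof}

\subsection{Proof of point (b)}\label{proofbSection}

As explained in Section \ref{proofaSection}, we may assume that $G$ is $\F$-simple and simply connected. Each of the conditions (i), (ii) and (iii) ensures that $p \neq r$, so the polar form of $\kappa$ is admissible. Let $\calV$ be a nilpotent subspace of dimension $d(G)$. It is isotropic.

Let $Q$ be a panel. By Lemma \ref{dualitylemma}, $\calV_Q$ is isotropic and nilpotent, of dimension $d(L_Q)$. The derived group of $L_Q$ is simply connected. If $G$ is quasi-split, or has a reduced relative root system, then the same is true of $L_Q$. Moreover, every reductive group over a finite field is quasi-split. So Proposition \ref{rankoneprop} applies to $L_Q$ in all cases, and $(*)$ holds.

Next, we check that every subgroup $W_{s,t}$ acts faithfully on $X/pX$. By Lemma \ref{faithfullemma}, this could fail only if $p=2$ and $W_{s,t}$ contains $-1$. Then $G$ would have $\F$-rank $2$, since otherwise $W_{s,t}$ fixes a non-zero character of $S$. Condition (iii) would leave only the types $A_2$, ${}^2A_3$ and ${}^2A_4$, whose absolute Weyl groups do not contain $-1$. By Lemma \ref{labellemma}, we deduce that all the residues of rank $2$ are foldable.

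Consider a panel $Q$ with top $P$, and another chamber $P'$ of $Q$. We have $\calV_Q=\fu_P/\fu_Q$, and this non-zero space meets $\fu_{P'}/\fu_Q$ trivially. Hence
\begin{equation}\label{ascent}
\calV \cap \fu_{P'}=\calV \cap \fu_Q \subsetneq \calV \cap \fu_P.
\end{equation}
It follows that a chamber $P_0$ for which $\dim(\calV \cap \fu_{P_0})$ is maximal is a sink.

By Proposition \ref{buildingprop}, every chamber $P' \neq P_0$ lies in a panel whose top is nearer to $P_0$ than $P'$ is. An induction on the distance, based on \eqref{ascent}, yields $\calV \cap \fu_{P'} \subset \fu_{P_0}$ for every chamber $P'$. But $\calV$ is the union of the spaces $\calV \cap \fu_{P'}$. We conclude that $\calV \subset \fu_{P_0}$, and the dimensions are equal. This completes the proof of Theorem \ref{maintheo}.

\section{Lattices of topologically nilpotent elements}\label{latticeSection}

We now prove Theorem \ref{latticetheo}. In this section, $p$ is the characteristic of the residue field $k$.

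\subsection{The lattices attached to the building}

We recall some standard facts \cite{KP,MP}. Let $z$ be a point in the apartment of a split maximal torus $T$, with Lie algebra $\ft$. One sets
$$\g_z:=\ft(\calO) \oplus \bigoplus_\alpha \fm^{\lceil -\alpha(z)\rceil}e_\alpha
\quad \text{and} \quad
\g_z^+:=\fm\,\ft(\calO) \oplus \bigoplus_\alpha \fm^{\lfloor -\alpha(z)\rfloor+1}e_\alpha.$$
These lattices depend only on the facet of $z$.

The quotient $\g_z/\g_z^+$ is the Lie algebra of a split reductive group $G_z$ over $k$. It has the same character lattice $X$ as $G$, and its roots are those for which $\alpha(z) \in \Z$. The facets $z'$ whose closure contains $z$ correspond to the parabolic subgroups $Q$ of $G_z$, with $\fq=\g_{z'}/\g_z^+$ and $\fu_Q=\g_{z'}^+/\g_z^+$. In this way, the residue of $z$ is the building of $G_z$. The Bruhat--Tits building is thick. Since $G$ has an irreducible root system of rank at least $2$, all its residues of rank $2$ are spherical.

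Let $B$ be the trace form if $G=\GL_n$, and the polar form of $\kappa$ otherwise. Our assumption on $p$ makes $B$ perfect on $\g(\calO)$. For a lattice $\calM$, set
$$\calM^\sharp:=\{y \in \g : \; B(y,\calM) \subset \fm\}.$$
Then $\g_z^\sharp=\g_z^+$, and $B$ induces an admissible form on $\Lie(G_z)$.

The form $\kappa$ maps each $\g_c^+$ into $\fm$. For $\GL_n$, so do the trace and the second coefficient of the characteristic polynomial. By polarizing, we find in both cases that the lattice $\calL$ of Theorem \ref{latticetheo} satisfies
$$\calL \subset \calL^\sharp.$$

\subsection{Proof of Theorem \ref{latticetheo}}

Denote by $\calL_z$ the image of $\calL \cap \g_z$ in $\Lie(G_z)$. It is an isotropic subspace, and we claim that it is nilpotent. Let $x \in \calL \cap \g_z$. Choose a point $z'$ such that $x \in \g_{z'}^+$, and an apartment that contains $z$ and $z'$. The explicit formulas show that $x \in \g_{z''}^+$ for every point $z'' \neq z$ of the segment $[z,z']$. Taking $z''$ close to $z$ proves the claim. (If $z'=z$, the image of $x$ is zero.)

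Next, we have
$$[\calL:\g_z^+]=\length \frac{\calL+\g_z}{\g_z}+\dim \calL_z-\length \frac{\g_z^+}{\calL \cap \g_z^+}\cdot$$
By duality, the first term is the length of $\g_z^+/(\calL^\sharp \cap \g_z^+)$. As $\calL \subset \calL^\sharp$, we obtain
\begin{equation}\label{latticeineq}
[\calL:\g_z^+] \leq \dim \calL_z.
\end{equation}
If $z$ lies in an alcove, then $G_z$ is a torus and $\calL_z=\{0\}$. This proves the inequality of the theorem.

Assume now that equality holds. Given $z$, take an alcove $c$ whose closure contains it. Then $[\calL:\g_z^+]=[\g_c^+:\g_z^+]=d(G_z)$. By \eqref{latticeineq} and Lemma \ref{dualitylemma}, we deduce that $\dim \calL_z=d(G_z)$ for every $z$.

If the facet of $z$ has codimension $1$, then $\calL_z$ is a nilpotent line. So it equals $\g_c^+/\g_z^+$ for a unique alcove $c$ of the corresponding panel. We declare $c$ to be the top of that panel, and this orients the Bruhat--Tits building.

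Let the facet of $z$ have codimension $2$. If $z'$ corresponds to a panel $Q$ of $G_z$, then $(\calL_z)_Q=\calL_{z'}$. Hence $\calL_z$ satisfies $(*)$, and the orientation it defines on the residue of $z$ is the one we have just chosen.

The Weyl group of $G_z$ acts faithfully on $X/pX$. For $p \neq 2$, this follows from Lemma \ref{faithfullemma}. For $\GL_n$, it is clear because the action is by permutation matrices. In the remaining case, $p=2$ and $G$ has type $A$, $D$ or $E$. A subgroup of its Weyl group that is generated by two reflections does not contain $-1$, and Lemma \ref{faithfullemma} applies again. By Lemma \ref{labellemma}, all the residues of rank $2$ are foldable.

Finally, if $c$ is the top of a panel and $c'$ is another alcove of it, then
$$\calL \cap \g_{c'}^+ \subsetneq \calL \cap \g_c^+,$$
exactly as in \eqref{ascent}. So an alcove $c_0$ for which $\calL/(\calL \cap \g_{c_0}^+)$ has minimal length is a sink. As in Section \ref{proofbSection}, Proposition \ref{buildingprop} yields $\calL \cap \g_c^+ \subset \g_{c_0}^+$ for every alcove $c$. Hence $\calL \subset \g_{c_0}^+$. These two lattices have the same volume, and so they are equal. This completes the proof.

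\end{document}
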